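# The susceptibility of the frog model on vertex-transitive graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Put a Poisson($\lambda$) number of sleeping particles on each vertex of a finite graph with $n$ vertices. A woken particle performs $T$ steps of random walk and wakes the particles it meets. The susceptibility $\mathcal S$ is the least lifetime $T$ for which one initially active particle causes every vertex to be visited. We determine $\mathcal S$ to first order on all vertex-transitive graphs of bounded degree. For $n^{-o(1)}\le\lambda=o(\log n)$,
$$\mathcal S=(1+o(1))\max\Big\{t_*,\ \pi^3\,t_{\rm rel}\Big(\frac{\log n}{\lambda n}\Big)^2\Big\},$$
where $t_*$ is the time at which the expected range of the walk reaches $\lambda^{-1}\log n$. This proves the concentration conjecture of Hermon and of Benjamini, Fontes, Hermon and Machado for these graphs and densities. For arbitrary degree we prove their conjecture $\mathbf E\mathcal S\asymp t_*$ whenever $\lambda\ge n^{-1+\delta}$. The main tool is an exponential moment bound for the uncovered set.

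## 1. Introduction

Let $G$ be a finite, connected, simple graph with vertex set $V$, let $n=|V|$, and fix $o\in V$. In the *frog model* with density $\lambda$, each vertex holds an independent Poisson($\lambda$) number of particles, and one extra particle is planted at $o$. Each particle is given an independent simple random walk trajectory. The process with lifetime $T$ runs as follows:

1. the particles at $o$ are woken, and
2. each woken particle follows the first $T$ steps of its trajectory and wakes the particles at every vertex it visits.

Let $\mathcal C$ be the set of vertices eventually visited and $\mathcal U=V\setminus\mathcal C$ the uncovered set. The *susceptibility* $\mathcal S$ is the least $T$ for which $\mathcal U=\emptyset$. Throughout this article $G$ is vertex transitive of degree $d$.

### 1.1. Main Results

Let $X$ be simple random walk on $G$, with transition matrix $P$ and inverse spectral gap $t_{\rm rel}$. Let $\mathcal R_t=\{X_0,\dots,X_t\}$ and $r(t)=\mathbf E|\mathcal R_t|$. Set
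$$t_*=\min\{t\in\{2,4,6,\dots\}:\lambda r(t)\ge\log n\},\qquad t_{\rm ring}=\pi^3\,t_{\rm rel}\Big(\frac{\log n}{\lambda n}\Big)^2 .$$
Our asymptotic statements concern sequences of graphs and densities with
$$n\to\infty,\qquad n^{-o(1)}\le\lambda=o(\log n).\tag{1.1}$$
Every fixed $\lambda>0$ is allowed.

**Theorem 1.1.** *Consider vertex-transitive graphs of uniformly bounded degree, and assume (1.1). Then*
$$\frac{\mathcal S}{\max\{t_*,t_{\rm ring}\}}\longrightarrow1\quad\text{in }L^1 .$$
*In particular, $\mathcal S/\mathbf E\mathcal S\to1$ in probability.*

The two terms describe two obstructions. Before time $t_*$, some vertex lies on no trajectory at all. The second term matters only when $G$ is a long thin ring. Before time $t_{\rm ring}$, such a ring has cross-sections which no particle crosses in the required direction. On the cycle $t_{\rm ring}\sim4t_*$, so $\mathcal S\sim\frac\pi2\lambda^{-2}\log^2n$. Only the order of magnitude was known there [4].

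Our second result allows any degree and needs some more notation. Let
$$p_s=P^s(o,o),\qquad g_t=\sum_{s=0}^tp_s,\qquad \rho(t)=\frac t{g_t},\qquad t_\lambda=\min\{t:2\lambda\rho(t)\ge\log n\}.$$
Let $\mathcal D$ be the time at which $\lceil\lambda n\rceil$ independent walks with uniform starting points have jointly covered $G$.

**Assumption 1.2.** Condition (1.1) holds, and $(t_*+d)\,p_{t_*}=o(g_{t_*})$.

**Theorem 1.3.**

(a) *For each $\delta>0$ there is a constant $C$ with the following property. If $G$ is vertex transitive, $n\ge C$ and $\lambda\ge n^{-1+\delta}$, then each of*
$$\mathbf E\mathcal S,\qquad(\mathbf E\mathcal S^2)^{1/2},\qquad1+\mathbf E\mathcal D,\qquad t_\lambda$$
*lies between $t_*/C$ and $Ct_*$.*

(b) *Under (1.1), $\mathcal D/t_*\to1$ in $L^1$, and $\mathbf P[\mathcal S\le(1-\epsilon)t_*]\to0$ for each $\epsilon>0$.*

(c) *Under Assumption 1.2, $\mathcal S/t_*\to1$ in $L^1$.*

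For example, on the hypercube $\mathbf Z_2^d$ we have $p_s\le\min\{3d^{-2},2e^{-c\min(s,d)}\}$ for $s\ge4$. Part (c) therefore gives $\mathcal S\sim\lambda^{-1}d\log2$.

The comparison in (a) and the concentration of $\mathcal S$ were conjectured in [9, §1.2] and [4, §2.4]. A restriction on $\lambda$ as in (a) is necessary (Remark 4.2). The concentration conjecture is stated there for all degrees and all $\lambda\gg1/n$. We prove it only under (1.1), for graphs which have bounded degree or satisfy Assumption 1.2. The formula in Theorem 1.1 can fail for unbounded degree (Remark 2.5).

The proof adapts the method by which Komjáthy, Miller and Peres [11] bounded the uniform mixing time of lamplighter walks. They control an exponential moment of the uncovered set by treating two regimes separately. When the set is large, they show that the walk accumulates local time in it, and use the Green's function to show that this time is spread over many vertices. When the set is small, they use hitting probabilities.

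In the frog model, the supply of walkers itself depends on the covered set. The following proposition gives versions of both estimates which allow for this dependence. Write $\tau_W$ for the hitting time of $W$. For even $t\ge2$, put
$$K=\frac1t\sum_{s=t}^{2t-1}P^s,\qquad K(A,B)=\sum_{x\in A,\,y\in B}K(x,y).\tag{1.2}$$
By the process *started from* $\mathcal C_0\subseteq V$ we mean the process with no planted particle in which the vertices of $\mathcal C_0$ count as visited initially. Conditioning on the planted trajectory reduces the frog model to this process.

**Proposition 1.4.** *Consider the process with lifetime $T$ started from a fixed set $\mathcal C_0$. For every even $t$ with $2\le t\le T/2$ and every $\phi:V\to[0,1]$,*
$$\mathbf E\exp\Big(\frac\lambda4\sum_{y\in\mathcal U}\phi(y)K(y,\mathcal C)-\frac1{\rho(t)}\sum_{y\in\mathcal C}\phi(y)\Big)\le1.\tag{1.3}$$
*For every $W\subseteq V$ and $u\ge0$,*
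$$\mathbf P\Big[W\subseteq\mathcal U,\ \ \lambda\sum_{x\in\mathcal C}\mathbf P_x[\tau_W\le T]\ge u\Big]\le e^{-u}.\tag{1.4}$$

We will construct a small family of functions $\phi$ such that any large uncovered set makes the exponent in (1.3) large for one of them. The remaining vertices are then removed by (1.4).

### 1.2. Previous Work

Frogs with finite lifetimes on infinite graphs were studied by Alves, Machado and Popov [1]. For recent results on infinite transitive graphs, see [2, 14].

Hermon [9] introduced the susceptibility. He found its order on regular trees and its asymptotics on the complete graph, and proved a general lower bound in terms of $g_t$. Benjamini, Fontes, Hermon and Machado [4] found its order on cycles and expanders and its asymptotics on tori of fixed dimension at least two. In dimension two their range of densities is (1.1). They also proved general bounds for $\mathcal D$, and the bound $\mathcal S=O(\lambda^{-1}t_{\rm rel}\log n)$ for regular graphs. The latter can exceed $t_*$ by a power of $n$.

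The lower bounds and the estimates for $\mathcal D$ in Theorem 1.3 are close to those in [4, 9]. The new contributions are the upper bounds for $\mathcal S$ and the term $t_{\rm ring}$.

Ring-like structure in transitive graphs has been studied by DeVos and Mohar [6] and by Benjamini, Finucane and Tessera [3]. We obtain the form we need from a growth theorem of Tessera and Tointon [16]. Other borrowed arguments are credited where they are used.

### 1.3. Outline

Section 2 deduces Theorem 1.1 from Theorem 1.3 by analyzing the graphs which fail Assumption 1.2. Section 3 proves Proposition 1.4 and the coverage estimates for large and small sets. Section 4 proves Theorem 1.3. The last two sections use nothing from Section 2 except the elementary facts (2.1)–(2.4).

## 2. Proof of Theorem 1.1

We first record some facts valid on every vertex-transitive graph. Cauchy–Schwarz and the monotonicity of $p_s$ along even times give, for even $t\ge2$,
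$$P^s(x,y)\le p_t\le\min\{1/d,\ 2/\rho(t)\}\qquad(s\ge t).\tag{2.1}$$
Counting visits after the first visit to each vertex gives $t+1\le r(t)g_t\le2t+1$. Together with double counting, this shows that for $t\ge1$ and every $y$,
$$\rho(t)\le r(t)=\sum_x\mathbf P_x[\tau_y\le t]\le3\rho(t).\tag{2.2}$$
If $\ell_y$ is the number of visits to $y$ by time $t$, then $(t+1)^2\le|\mathcal R_t|\sum_y\ell_y^2$ and $\mathbf E\sum_y\ell_y^2\le2(t+1)g_t$. Hence
$$\mathbf P[|\mathcal R_t|\le\kappa\rho(t)]\le2\kappa.\tag{2.3}$$
Finally, let $Q=(I+P)/2$ and $q_s=Q^s(o,o)$. The sequence $q_s$ is decreasing and convex, and the lazy walk is a binomial time change of $X$. Therefore
$$sq_s\le\sum_{u=0}^sq_u\le2g_s,\qquad q_{2s}\ge\frac{p_{2s}}2,\qquad q_{2s}-q_{2s+1}\le\frac{q_s}s.\tag{2.4}$$

We will also use the following consequences of (1.1), which are proved in Lemma 3.3:
$$t_*\to\infty,\qquad t_*=n^{o(1)},\qquad\lambda r(t_*)\sim\log n,\qquad t_{\rm ring}\le Ct_*\Big(\frac{(t_*+d)p_{t_*}}{g_{t_*}}\Big)^2,\tag{2.5}$$
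and, for fixed $\epsilon\in(0,1)$ and large $n$,
$$\lambda r((1-\epsilon)t_*)\le(1-c\epsilon)\log n,\qquad\lambda r((1+\epsilon)t_*)\ge(1+c\epsilon)\log n.\tag{2.6}$$
Non-integer times are rounded down.

By the second moment bound in Theorem 1.3(a), it suffices to prove convergence in probability. For this we may pass to subsequences freely. If Assumption 1.2 holds, the result follows from Theorem 1.3(c) and (2.5). In the rest of this section we may thus assume
$$t\,p_t\ge c\,g_t,\qquad\text{where }t=t_*.\tag{2.7}$$
Put $R=\sqrt t$. Constants in this section may depend on the sequence of graphs and densities. By (2.4) and (2.7),
$$q_t\asymp1/\rho(t),\qquad q_s\le C(t/s)\,q_t\quad(1\le s\le t).\tag{2.8}$$

### 2.1. The Ring Structure

Let $\beta(u)$ be the number of vertices in a ball of radius $u$. We begin with a near-diagonal estimate in the style of Hebisch and Saloff-Coste [8].

**Lemma 2.1.** *If $q_s\le\Lambda q_{2s}$ and $\operatorname{dist}(x,y)^2\le s/(4d\Lambda)$, then $Q^{2s}(x,y)\ge q_{2s}/2$.*

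*Proof.* We have $q_{2s}-Q^{2s}(x,y)=\frac12\|Q^s(x,\cdot)-Q^s(y,\cdot)\|_2^2$. The sum of this quantity over the neighbors $y$ of $x$ is $2d(q_{2s}-q_{2s+1})\le2dq_s/s$. By the triangle inequality, it is at most $2d\operatorname{dist}(x,y)^2q_s/s$ for general $y$. ∎

We will use the following result of Tessera and Tointon [16, Corollary 1.4]. For each $a>0$ there is a constant $C_a$ with the following property. Suppose that a connected vertex-transitive graph satisfies $\beta(u_0)\le u_0^a\beta(1)$ for an integer $u_0\ge C_a$. Then
$$C_a^{-1}f(j)\le\beta(ju_0)/\beta(u_0)\le C_af(j)\qquad(j\in\mathbf N),$$
where $f$ is continuous, non-decreasing and piecewise monomial, with at most $C_a$ pieces. The degree of each piece is an integer in $[0,C_a]$.

**Lemma 2.2.** *Along a subsequence, $(V,\operatorname{dist}/R,o)$ converges to the real line in the pointed Gromov–Hausdorff sense.*

*Proof.* Lemma 2.1 with $s=t/2$ gives $\beta(cR)\le2/q_t\le CR^2$. We may therefore apply the quoted result with $u_0=\lfloor\sqrt R\rfloor$ and $a=5$. In particular $\beta(2u)\le C\beta(u)$ for $u\ge u_0$, so
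$$\beta(R)\le C/q_t\le Ct.\tag{2.9}$$
Pass to a subsequence along which the degrees of the pieces are fixed and the radii of the breakpoints, divided by $R$, converge in $[0,\infty]$. There is then an integer $k$ such that, for each fixed $\delta>0$ and all large $n$,
$$\beta(u)\asymp(u/R)^k\beta(R)\qquad(\delta R\le u\le R).$$
The implicit constants do not depend on $\delta$.

We claim that $k\le1$. Following Coulhon and Grigor'yan [5], take $s\in[\delta^2t,t]$ and $f=(2\sqrt s-\operatorname{dist}(o,\cdot))_+$. Doubling gives $\langle f,(I-Q)f\rangle\le C\|f\|_2^2/s$. By Jensen's inequality,
$$c\|f\|_2^2\le\langle f,Q^sf\rangle\le q_s\|f\|_1^2\le q_s\,\beta(2\sqrt s)\|f\|_2^2.$$
If $k\ge2$, this and (2.9) give $q_s\ge c(t/s)q_t$. Summing over $s$ gives $g_t\ge c\,tq_t\log(1/\delta)$, which contradicts (2.8) for small $\delta$.

By doubling and Gromov's compactness theorem, the rescaled graphs have a subsequential limit $Y$. It is proper, geodesic and homogeneous. It is unbounded, because $\beta(MR)\le C_Mt<n$ for each fixed $M$. Hence it contains a bi-infinite geodesic $\gamma$. Since $k\le1$, a unit ball of $Y$ is covered by $O(1/\delta)$ balls of radius $\delta$. Thus the Hausdorff measure $\mathcal H^1$ is locally finite on $Y$.

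In a metric space, a measurable set of locally finite $\mathcal H^1$ measure has one-dimensional density zero at $\mathcal H^1$-almost every point outside it [7, 2.10.19]. Applying this to $Y\setminus\gamma$, we find a point $x$ with $\mathcal H^1(B(x,u))\sim2u$ as $u\to0$. By homogeneity this holds at every point.

If $Y\ne\gamma$, take a shortest geodesic from a point outside $\gamma$ to $\gamma$. At its endpoint $x$ we have $\mathcal H^1(B(x,u))\ge3u$ for small $u$, a contradiction. ∎

**Proposition 2.3.** *There are $L>0$ and $\theta:V\to\mathbf R/L\mathbf Z$ with $\theta(o)=0$ and the following properties, where $w=n/L$.*

(a) *The process $\theta(X_s)$ lifts to a real martingale whose increments are bounded by $\sqrt d$ and have conditional variance $1$.*

(b) *The preimage of an arc of length $u$ has $w(u+O(1))$ vertices.*

(c) *Uniformly in $x,y$, we have $\operatorname{dist}(x,y)\le C|\theta(x)-\theta(y)|+o(R)$, where $|\cdot|$ is distance on the circle.*

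(d) *$L=n^{1-o(1)}$, $\ wR\asymp\rho(t)\asymp\lambda^{-1}\log n$, and $t_{\rm rel}\sim L^2/(2\pi^2)$.*

*Proof.* By Lemma 2.2 and transitivity, every ball of radius $100R$ has a *chart*. This is a map to $\mathbf R$ which sends the center to $0$, distorts distances by $o(R)$, and has $o(R)$-dense image in $[-99R,99R]$.

*Winding numbers.* Choose a maximal $R$-separated set of vertices, called the net. In a chart, successive net points have gaps between $R-o(R)$ and $2R+o(R)$. The middle one of three nearby net points is determined by their mutual distances. Being successive therefore does not depend on the chart, and it defines a 2-regular graph on the net.

Send each vertex to a nearest net point. Adjacent vertices are sent to equal or successive net points. So the 2-regular graph is a single cycle, and its length is at least $n/\beta(R)\to\infty$. This assigns a winding number to each closed walk in $G$.

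Call a closed walk *short* if it lies in a ball of radius $10R$. Short walks have winding number zero. Joining successive net points by geodesics gives a closed walk $\Gamma$ of winding number one. By joining each vertex to its net point, we can write any closed walk, in the cycle group $H_1(G;\mathbf Z)$, as a multiple of $\Gamma$ plus a sum of short walks. The kernel of the winding number is therefore generated by the short walks. It follows that each automorphism of $G$ multiplies all winding numbers by $1$ or by $-1$.

*Part (a).* There is a unique antisymmetric edge function $\omega$ with zero divergence whose sum along each closed walk is the winding number. By uniqueness, automorphisms send $\omega$ to $\pm\omega$. Thus $\sum_{y\sim x}\omega(x,y)^2$ does not depend on $x$. Multiply $\omega$ by the constant $L>0$ which makes this sum equal to $d$. Summing $\omega$ along paths from $o$ defines $\theta$, and (a) follows.

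*Part (b).* Automorphisms act on $\theta(V)$ through isometries of the circle. This action is transitive and preserves the image of counting measure. The rotations among these isometries have at most two orbits on $\theta(V)$. The gaps in $\theta(V)$ have length at most $\sqrt d$, because $\Gamma$ winds once. So the image measure has a period of at most $2\sqrt d$, which proves (b).

*Part (c).* Work in the infinite cyclic cover defined by the winding number. There $\theta$ is real valued and the net is indexed by $\mathbf Z$. By (a), each vertex has an outgoing edge with $\omega\ge1/(2\sqrt d)$ and one with $\omega\le-1/(2\sqrt d)$. Hence a lift $x_0$ of $x$ lies on a path $(x_j)_{j\in\mathbf Z}$ along which $\theta$ increases by at least $1/(2\sqrt d)$ per step. The net index along this path goes from $-\infty$ to $+\infty$.

Choose the lift $\tilde y$ of $y$ whose $\theta$-value is closest to that of $x_0$, and let $i$ be its net index. Some stretch of the path goes from index $i-2$ to index $i+2$ without leaving that range. In the chart at $y$, this stretch passes from one side of $0$ to the other in steps of size $o(R)$. So some $x_j$ is within distance $o(R)$ of $\tilde y$. For this $j$,
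$$|j|/(2\sqrt d)\le|\theta(x)-\theta(y)|+o(R),$$
and (c) follows.

*Part (d).* The diameter of $G$ is much larger than $R$, so (c) gives $L/R\to\infty$. By (b), (c) and (2.9), $wR\le C\beta(CR)\le C\rho(t)$. By (a), (b) and Doob's inequality, $r(t)\le CwR$. With (2.2) and (2.5), this proves the first two assertions.

Let $\sigma=1/t_{\rm rel}$. The test function $e^{2\pi i\theta/L}$ shows that $\sigma\le(2\pi^2+o(1))/L^2$. For the converse, let $\psi(x)$ be the normalized projection of $\mathbf 1_{\{x\}}$ onto the eigenspace of $P$ for $1-\sigma$. Transitivity gives
$$\frac1d\sum_{y\sim x}\|\psi(x)-\psi(y)\|_2^2=2\sigma.$$
So $f(x)=\langle\psi(o),\psi(x)\rangle$ is an $O(1/L)$-Lipschitz eigenfunction with $f(o)=1$.

By (b), (c) and Arzelà–Ascoli, along subsequences $f=F(\theta/L)+o(1)$ uniformly, where $F$ is continuous, nonzero and of mean zero on $\mathbf R/\mathbf Z$. Apply the martingale central limit theorem at time $L^2$. It shows that $F$ is an eigenfunction of the time-one Brownian kernel, with eigenvalue $\lim e^{-\sigma L^2}$. Since $F$ has mean zero, this eigenvalue is at most $e^{-2\pi^2}$. ∎

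By (d), $t_{\rm ring}\asymp t$ and
$$\lambda w\sqrt{2T/\pi}\sim\sqrt{T/t_{\rm ring}}\,\log n.\tag{2.10}$$
Recall that $\sqrt{2T/\pi}=\mathbf EB_T^*$, where $B^*_T$ is the maximum of standard Brownian motion on $[0,T]$. Below we apply the martingale invariance principle and Azuma's maximal inequality to $\theta(X)$. Both hold uniformly in the starting point.

### 2.2. The Lower Bound

By Theorem 1.3(b), it suffices to consider $T=(1-\epsilon)t_{\rm ring}$. Call $a$ a *right barrier* if no Poisson trajectory starting in $\theta^{-1}[a-\sqrt d\,T,a)$ reaches level $a$ within $T$ steps. The number of trajectories which do so is Poisson. By Proposition 2.3 and (2.10), its mean is
$$(1+o(1))\,\lambda w\int_0^\infty\mathbf P[B_T^*\ge u]\,du=(\sqrt{1-\epsilon}+o(1))\log n.$$
Levels spaced $2\sqrt d\,T$ apart give independent events, and $(L/8,L/4)$ contains $n^{1-o(1)}$ such levels. With high probability one of them is a right barrier. Likewise $(-L/4,-L/8)$ contains a left barrier, defined symmetrically. The planted particle cannot reach either barrier, so $\mathcal C$ stays between them. Thus $\mathcal S>T$ with high probability.

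### 2.3. The Upper Bound

We divide the circle into arcs of equal length $h$ and call their preimages $V_i$ *slabs*. To apply (1.4) efficiently, we need to replace the uncovered part of a slab by a bounded number of its points.

**Lemma 2.4.** *Fix $\epsilon,\eta\in(0,1)$. There are constants $\delta>0$ and $k$ such that, for large $n$, one can choose $h\in[\delta R,\eta R]$ with the following property. Let $B\subseteq V_i$ satisfy $|B|\ge\eta|V_i|$, and let $W$ consist of $k$ independent uniform points of $B$. Then for all $x\in V_i$, the average over $W$ of $\mathbf P_x[\tau_W\le\epsilon t]$ is at least $1-\eta$.*

*Proof.* Let $J$ be a large constant. By (2.8), there is a power of two $s\in[c_Jt,2^{-J}t]$ with $q_s\le4q_{2s}$. Indeed, otherwise $q_s$ would grow quadratically in $t/s$ over too long a range of scales. Chebyshev's inequality, Cauchy–Schwarz and Proposition 2.3(b) give $q_{2s}\ge c/(w\sqrt s)$.

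Choose $h\sim c_1\sqrt s$ with $L/h$ an integer. If $c_1$ is small, Lemma 2.1 and Proposition 2.3(c) give
$$Q^{2s}(x,y)\ge\frac c{wh}\qquad\text{whenever }|\theta(x)-\theta(y)|\le2h.$$
Here $c$ and $c_1$ do not depend on $J$. In $u\le h^2/4$ steps, $\theta$ moves by at most $h$ with probability at least $3/4$. Hence $Q^{2s+u}(x,B)\ge c\eta$ for all such $u$ and all $x\in V_i$.

With probability at least $c\eta$, the lazy walk therefore spends time at least $c\eta s$ in $B$ during $[2s,2s+h^2/4]$. The sum of its squared local times in this window has mean at most $Csg_t$. By Markov's inequality and Cauchy–Schwarz, with probability at least $c'\eta$ it visits at least $c'\eta^3s/g_t$ distinct vertices of $B$. Since $|B|\le Ct/g_t$, this number is at least $\kappa|B|$, where $\kappa=\kappa(\eta,J)>0$. The same conclusion holds for $X$ run for $3s$ steps, because its range can be coupled to contain that of the lazy walk.

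Call such a run of $3s$ steps an attempt, and begin a new attempt at the next visit to $V_i$. Choose $N$ with $(1-c'\eta)^N\le\eta/3$. By the invariance principle and the recurrence of Brownian motion, the time needed for $N$ attempts, divided by $s$, is tight. For $J$ large, this time is at most $\epsilon t$ with probability at least $1-\eta/3$, and also $h\le\eta R$. Finally, choose $k$ with $(1-\kappa)^k\le\eta/3$. ∎

Fix $\epsilon\in(0,1)$, let $T=(1+3\epsilon)\max\{t_*,t_{\rm ring}\}$, and put $T'=T-\epsilon t$. Take $\eta$ small in terms of $\epsilon$, take $h$ and $k$ from Lemma 2.4, and let $M=\lceil R/(\eta h)\rceil$. Note that $M$ is bounded. Call $V_i$ *full* if $|\mathcal U\cap V_i|<\eta|V_i|$.

If $V_i$ is not full, apply Lemma 2.4 to $B=\mathcal U\cap V_i$. By the strong Markov property and averaging, some $W\subseteq\mathcal U\cap V_i$ with $|W|\le k$ satisfies
$$\sum_{x\in\mathcal C}\mathbf P_x[\tau_W\le T]\ge(1-\eta)\sum_{x\in\mathcal C}\mathbf P_x[\tau_{V_i}\le T'].\tag{2.11}$$
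Each slab has at most $Ct=n^{o(1)}$ vertices, and so contains only $n^{o(1)}$ possible sets $W$.

*Step 1: with high probability, $M$ successive slabs at the origin are full.* Let $\mathcal C_0$ be the range of the planted particle. By (2.3) and Proposition 2.3(a), the event
$$|\mathcal C_0|\ge\kappa\rho(t),\qquad\mathcal C_0\subseteq\theta^{-1}[-R/\kappa,R/\kappa]$$
has probability close to one when $\kappa$ is small. Condition on such a $\mathcal C_0$. From each of its points, the walk hits any given one of the $M$ slabs by time $T'$ with probability bounded below. So $\lambda$ times the right side of (2.11) is at least $c''\log n$, where $c''>0$ does not depend on $n$. By (1.4) and a union bound over $W$, the probability that one of these slabs is not full is at most $n^{-c''+o(1)}$.

*Step 2: with high probability, all slabs are full.* Suppose that $V_{i-M},\dots,V_{i-1}$ are full and $V_i$ is not. Then
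$$\sum_{x\in\mathcal C}\mathbf P_x[\tau_{V_i}\le T']\ge(1-\eta-o(1))\,wh\sum_{j=1}^M\mathbf P[B^*_{T'}\ge jh]\ge(1-C\eta)\,w\sqrt{2T'/\pi}.$$
We have $T'\ge(1+2\epsilon)t_{\rm ring}$. By (2.10), for small $\eta$ the set $W$ in (2.11) satisfies the event in (1.4) with $u=(1+\epsilon/2)\log n$. There are at most $n^{1+o(1)}$ choices of $(i,W)$, so with high probability no such $i$ exists. Step 1 and induction around the circle prove the claim.

*Step 3: with high probability, $\mathcal U$ is empty.* Suppose that all slabs are full, and let $y\in V$. At most $C\sqrt\eta\,wR$ vertices of $\mathcal U$ lie within $\theta$-distance $R/\sqrt\eta$ of $y$. By Azuma's inequality, the vertices farther away contribute at most $C\sqrt\eta\,wR$ to $\sum_x\mathbf P_x[\tau_y\le T]$. By (2.2), (2.6) and Proposition 2.3(d),
$$\lambda\sum_{x\in\mathcal C}\mathbf P_x[\tau_y\le T]\ge\lambda r(T)-C\sqrt\eta\log n\ge(1+c\epsilon/2)\log n.$$
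Apply (1.4) with $W=\{y\}$ and sum over $y$. This gives $\mathbf P[\mathcal S>T]\to0$ and proves Theorem 1.1. ∎

**Remark 2.5.** Some condition on the degree is needed. Arrange cliques of even size $d\asymp n^{1/4}$ in a ring. Match half of each clique to the next clique and the other half to the previous one. This graph is vertex transitive. For $\lambda=1$ we have $t_*\sim\log n$. The commute time identity gives $t_{\rm rel}=O(n^2/d)$, so $t_{\rm ring}\to0$. The mean number of rightward crossings of a junction by time $T$ is $T/2$, and there are about $n^{3/4}$ junctions. The argument of Section 2.2 then gives $\mathcal S\ge(\frac32-o(1))t_*$ with high probability.

## 3. Coverage Estimates

In this section the degree is arbitrary, and constants are universal unless otherwise indicated. Fix an even $t\ge2$, let $K$ be as in (1.2), and write
$$\rho=\rho(t),\qquad m=1/p_t,\qquad b=m\min\{1,t/d\},\qquad\partial A=K(A,A^c).$$
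The matrix $K$ is symmetric and stochastic. By (2.1),
$$K(x,y)\le1/m,\qquad\rho/2\le b\le m\le n.\tag{3.1}$$
Also $I-K\le2t(I-P)$ as quadratic forms.

### 3.1. Large Sets

The main result of this subsection says that $\mathcal C$ has density close to one near every vertex.

**Proposition 3.1.** *For $0<\eta\le1/256$ there are $C_\eta,c_\eta>0$ with the following property. Suppose that $\lambda\rho\ge C_\eta$, $\lambda b\ge C_\eta\log n$ and $T\ge2t$. Then the process started from $\mathcal C_0$ satisfies*
$$\mathbf P\Big[\max_zP^t(z,\mathcal U)>\eta\Big]\le e^{-\lambda|\mathcal C_0|/16}+e^{-c_\eta\lambda b}.$$

We first prove Proposition 1.4. We then establish an isoperimetric inequality for $K$ and use it to construct the test functions.

*Proof of Proposition 1.4.* Reveal the process one visited vertex at a time, in the spirit of Sellke's construction of epidemics [15]. Each vertex is processed for $\lambda$ units of an auxiliary clock. During this period its particles arrive at rate one, and each reveals its trajectory on arrival. Let $x(s)$ be the vertex being processed at clock time $s$, and let $\mathcal U_s$ be the set still unvisited just before $s$. The exploration ends at time $\lambda|\mathcal C|\le\lambda n$.

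For a predictable function $Z_s(\gamma)\in[0,\infty]$ of the trajectory $\gamma$, the exponential martingale of a marked Poisson process gives
$$\mathbf E\exp\Big(\int_0^{\lambda|\mathcal C|}\mathbf E_{x(s)}\big[1-e^{-Z_s(X)}\big]\,ds-\sum_iZ_{s_i}(\gamma_i)\Big)\le1.\tag{3.2}$$
Here $(s_i,\gamma_i)$ are the arrivals. To obtain (1.4), take $Z_s=\infty$ on trajectories which hit $W$ by time $T$ and $Z_s=0$ on the others.

For (1.3), let $\ell_y$ be the number of visits to $y$ during $[t,2t-1]$, and take
$$Z_s=\frac1t\sum_{y\in\mathcal U_s}\phi(y)\min\{\ell_y,g_t\}\le1.$$
Each $y\in\mathcal C$ contributes for at most one arrival, so $\sum_iZ_{s_i}(\gamma_i)\le\rho^{-1}\sum_{y\in\mathcal C}\phi(y)$.

The Markov property gives $\mathbf E_x\ell_y^2\le2g_t\mathbf E_x\ell_y$. Since $\min\{a,g\}\ge a-a^2/(4g)$, we obtain
$$\mathbf E_x\min\{\ell_y,g_t\}\ge\tfrac12\mathbf E_x\ell_y=\tfrac t2K(x,y).$$
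We also have $\mathcal U\subseteq\mathcal U_s$ and $1-e^{-z}\ge z/2$ on $[0,1]$. So the integral in (3.2) is at least $\frac\lambda4\sum_{y\in\mathcal U}\phi(y)K(y,\mathcal C)$. ∎

The next proof uses Mader's method of atoms [13].

**Lemma 3.2.** *Every $A\subseteq V$ satisfies $\partial A\ge c\min\{|A|,|A^c|,b\}$.*

*Proof.* If $|A|\le m/2$, then $\partial A\ge|A|/2$ by (3.1). By symmetry, it remains to consider sets with $m/4\le|A|\le n-m/4$. Among these, choose a minimizer $A$ of $\partial$ of least cardinality. Then $|A|\le n/2$, and we may assume $|A|>m/2$.

Suppose that an automorphic image $A'\ne A$ meets $A$. One of $A\cap A'$ and $A\setminus A'$ has at least $m/4$ elements. Use the corresponding inequality
$$\partial(A\cap A')+\partial(A\cup A')\le2\partial A\qquad\text{or}\qquad\partial(A\setminus A')+\partial(A'\setminus A)\le2\partial A.$$
Both sets on its left side satisfy the size constraint. We obtain a smaller minimizer, which is impossible. Thus the images of $A$ partition $V$, and the stabilizer of $A$ is transitive on $A$.

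It follows that $P(x,A^c)$ takes the same value $a\ge1/d$ at all $x\in A$, and that $P(y,A)\le a$ for $y\notin A$. Therefore
$$\langle\mathbf 1_A,(I-P)\mathbf 1_A\rangle=a|A|,\qquad\|(I-P)\mathbf 1_A\|_2^2\le2a^2|A|.$$
By the Paley–Zygmund inequality, at least $1/8$ of the spectral mass of $\mathbf 1_A$ lies on eigenvalues $\xi\le1-a/2$ of $P$. The corresponding eigenvalue of $K$ is at most $e^{-ta/2}$ if $\xi\ge0$, and at most $1/t\le1/2$ if $\xi<0$. Hence $\partial A\ge c|A|\min\{1,t/d\}\ge c'b$. ∎

We will use Cheeger's inequality in the following form. If $f\ge0$ and $\partial A\ge\alpha|A|$ for all subsets $A$ of the support of $f$, then $\langle f,(I-K)f\rangle\ge\frac12\alpha^2\|f\|_2^2$. If the same bound holds for all $A$ with $|A|\le n/2$, the spectral gap of $K$ is at least $\alpha^2/2$.

**Lemma 3.3.** *For every integer $M\ge1$,*
$$r(Mt)\ge c\min\{M^{1/3}r(t),\,n\}.\tag{3.3}$$
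*Moreover, (1.1) implies (2.5) and (2.6).*

*Proof.* Take $s\ge t$, and let $f=Q^s(o,\cdot)$ and $u=\|f\|_2^2=q_{2s}$. By (2.4), $u\le q_s\le2/\rho$. Suppose that $u\ge8/n$. Then $(f-u/4)_+$ has squared norm at least $u/2$ and support of size at most $4/u\le n/2$. By Lemma 3.2, Cheeger's inequality applies to it with $\alpha=c\rho u$. Truncation does not increase the Dirichlet form, so
$$c(\rho u)^2u\le\langle f,(I-K)f\rangle\le4t(q_{2s}-q_{2s+1})\le\frac{8t}{s\rho}.$$
In all cases, then,
$$p_{2s+1}\le p_{2s}\le2q_{2s}\le C\rho^{-1}(t/s)^{1/3}+16/n.$$
Summing, and using $g_{2t}\le2g_t$, we get $g_{Mt}\le CM^{2/3}g_t+CMt/n$. Now (3.3) follows from (2.2).

Assume (1.1). The increments of $r$ are at most one, so $t_*\to\infty$ and $\lambda r(t_*)\sim\log n$. Taking $t=2$ in (3.3) gives $t_*\le C(\lambda^{-1}\log n)^3=n^{o(1)}$.

Take $t=t_*$. Lemma 3.2 and Cheeger's inequality give $2t_*/t_{\rm rel}\ge c(b/n)^2$. By (2.2),
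$$\frac{\log n}{\lambda b}\le\frac{3(t_*+d)p_{t_*}}{g_{t_*}}.$$
These two bounds give the last part of (2.5).

By time reversal, $r(s)-r(s-1)$ is the probability of no return to the starting point within $s$ steps. Thus $r$ is concave. Since $r(2t_*)=o(n)$, (3.3) gives $r(2Mt_*)\ge2r(2t_*)$ for a universal $M$. The increments of $r$ on $[0,2t_*]$ are therefore at least $r(t_*)/(2Mt_*)$, which proves (2.6). ∎

We next count the sets with small boundary, up to an error comparable to that boundary. We use the cut-counting theorem of Karger and Stein [10]. In a connected weighted graph with $k\ge2$ vertices, and for an integer $\alpha\ge1$, at most $k^{2\alpha}$ cuts have weight at most $\alpha$ times the minimum.

The minimum cut of $K$ itself is at most one, so we first merge vertices into cells. We construct the cells by the filtering method of Lin and Vitter [12].

**Lemma 3.4.** *For each $v>0$ there is a family $\mathcal F_v$ of at most $n^{C(1+v/b)}$ sets, each with $\partial F\le v$, with the following property. Every $A$ with $\partial A\le v$ satisfies $|A\triangle F|\le32v$ for some $F\in\mathcal F_v$.*

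*Proof.* Let $\mathcal F_v$ be a maximal family of sets with $\partial F\le v$ whose pairwise symmetric differences have size greater than $32v$. We need only bound its cardinality.

Let $\Delta(x,y)$ be the fraction of members of $\mathcal F_v$ which contain exactly one of $x,y$. This is a pseudometric. Put $a_x=\sum_yK(x,y)\Delta(x,y)$, so that $\sum_xa_x\le2v$. By Markov's inequality and (3.1), the ball $D_x=\{y:\Delta(x,y)\le2a_x\}$ has at least $m/2$ elements.

Examine the vertices in increasing order of $a_x$. Declare $x$ a *center* if its distance from every earlier center exceeds $4a_x$. Assign to each vertex $x$ a nearest center $z(x)$, so that $\Delta(x,z(x))\le4a_x$. The fibers of this assignment are the cells. Distinct centers $z,z'$ are more than $4\max\{a_z,a_{z'}\}$ apart. Hence the cell of $z$ contains $D_z$ and has at least $m/2$ elements.

For $F\in\mathcal F_v$, let $\widehat F=\{x:z(x)\in F\}$. The average of $|F\triangle\widehat F|$ over $\mathcal F_v$ is
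$$\sum_x\Delta(x,z(x))\le8v.$$
So at least half the members satisfy $|F\triangle\widehat F|\le16v$. For these members the sets $\widehat F$ are distinct unions of cells, and $\partial\widehat F\le17v$.

By Lemma 3.2, every nontrivial union of cells has boundary at least $cb/2$. Apply the cut-counting theorem to the weighted graph obtained from $K$ by contracting the cells. It shows that there are at most $n^{C(1+v/b)}$ such sets $\widehat F$. ∎

*Proof of Proposition 3.1.* Let $E(\phi)$ denote the exponent in (1.3), so that $\mathbf P[E(\phi)\ge u]\le e^{-u}$. Split $\mathcal U$ into
$$H=\{y\in\mathcal U:K(y,\mathcal C)\ge\eta\},\qquad B=\mathcal U\setminus H.$$

*Step 1: $\mathcal C$ is not small.* If $|\mathcal C|\le m/2$, then $\partial\mathcal C\ge|\mathcal C|/2$, and so
$$E(1)\ge(\lambda/8-1/\rho)|\mathcal C|\ge\lambda|\mathcal C_0|/16.$$
This has probability at most $e^{-\lambda|\mathcal C_0|/16}$.

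*Step 2: $H$ is sparse.* The function $\phi_z=mP^t(z,\cdot)$ takes values in $[0,1]$. If $P^t(z,H)>\eta$, then
$$E(\phi_z)\ge\lambda m\eta^2/4-m/\rho\ge\lambda m\eta^2/8.$$
Outside an event of probability $ne^{-\lambda m\eta^2/8}$, we thus have $P^t(z,H)\le\eta$ for every $z$. This also gives $K(z,H)\le\eta$ for every $z$.

*Step 3: $B$ is empty.* Suppose that the conclusions of Steps 1 and 2 hold and that $B\ne\emptyset$. Each $y\in B$ satisfies $K(y,B^c)\le2\eta$, so $|B|\ge m/2$. Also $|B^c|\ge|\mathcal C|>m/2$. Lemma 3.2 gives $\partial B\ge c_0b$ for a universal $c_0>0$.

Choose $v=2^jc_0b$, $j\ge0$, with $v/2\le\partial B\le v$. Choose $F\in\mathcal F_v$ with $|B\triangle F|\le32v$, and define
$$\phi_F(y)=\begin{cases}1,&y\in F,\\K(y,F),&y\notin F.\end{cases}$$
Then $\sum_{y\in\mathcal C}\phi_F(y)\le|F\setminus B|+\partial F\le33v$. On the other hand,
$$\frac v2\le\partial B\le K(B\setminus F,B^c)+K(B\cap F,\mathcal C)+K(H,F).$$
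The first term on the right is at most $64\eta v\le v/4$. For $y\in H$ we have $K(y,F)\le\phi_F(y)\le\eta^{-1}\phi_F(y)K(y,\mathcal C)$. The last two terms therefore sum to at most $\eta^{-1}\sum_{y\in\mathcal U}\phi_F(y)K(y,\mathcal C)$. Consequently,
$$E(\phi_F)\ge\frac{\lambda\eta v}{16}-\frac{33v}\rho\ge\frac{\lambda\eta v}{32}.$$

The families $\mathcal F_v$ are deterministic. So the probability that this happens for some $j$ and $F$ is at most
$$\sum_{j\ge0}n^{C(1+2^jc_0)}\exp(-2^jc_0\lambda\eta b/32).$$
If $C_\eta$ is large, this sum and the error in Step 2 total at most $e^{-c_\eta\lambda b}$. Outside these events $\mathcal U=H$, and Step 2 gives the result. ∎

### 3.2. Small Sets

Once $\mathcal U$ is sparse, we can remove its vertices individually.

**Proposition 3.5.** *Under the hypotheses of Proposition 3.1,*
$$\mathbf P[\mathcal U\ne\emptyset]\le e^{-\lambda|\mathcal C_0|/16}+e^{-c_\eta\lambda b}+n\,e^{-(1-\eta)\lambda r(T-t)}.$$

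*Proof.* Suppose that $P^t(z,\mathcal U)\le\eta$ for all $z$. For each $y$, the Markov property at time $t$, the symmetry of $P$ and (2.2) give
$$\sum_{x\in\mathcal C}\mathbf P_x[\tau_y\le T]\ge\sum_zP^t(z,\mathcal C)\,\mathbf P_z[\tau_y\le T-t]\ge(1-\eta)\,r(T-t).$$
Apply (1.4) with $W=\{y\}$, sum over $y$, and use Proposition 3.1. ∎

## 4. Proof of Theorem 1.3

The lower bounds come from a second moment estimate for vertices which lie on no trajectory. Compare [9, Theorem 3].

**Lemma 4.1.** *The probability that the first $t$ steps of all trajectories, woken or not, cover $V$ is at most $10\,r(t)e^{\lambda r(t)}/n$.*

*Proof.* Write $r=r(t)$. Let $N$ count the vertices missed by the Poisson trajectories, so that $\mathbf EN=ne^{-\lambda r}$. Put
$$a(x,y)=\sum_z\mathbf P_z[x,y\in\mathcal R_t]\le r.$$
The strong Markov property gives $\sum_{x,y}a(x,y)=n\mathbf E|\mathcal R_t|^2\le2nr^2$. By convexity,
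$$\frac{\operatorname{Var}N}{(\mathbf EN)^2}=\frac1{n^2}\sum_{x,y}\big(e^{\lambda a(x,y)}-1\big)\le\frac{e^{\lambda r}}{n^2r}\sum_{x,y}a(x,y)\le\frac{2re^{\lambda r}}n.$$
If $V$ is covered, then either $N\le\mathbf EN/2$ or the planted range has size at least $\mathbf EN/2$. Apply the inequalities of Chebyshev and Markov. ∎

*Proof of Theorem 1.3(a).* We begin with the upper bounds. For these we assume only that $\lambda n/\log n$ exceeds a large universal constant. By (3.3) and (2.2), there is a bounded multiple $t_0$ of $t_*$ such that $\lambda\rho(t)/\log n$ exceeds a prescribed large constant for all $t\ge t_0$.

For $j\ge1$, take $t=jt_0$ and $T=2jt$. Apply (2.3) to successive blocks of $t$ steps of the planted trajectory. This shows that its range has size at least $\rho(t)/4$, except with probability $4^{-j}$. Proposition 3.5 with $\eta=1/256$, together with (3.1) and (3.3), gives
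$$\mathbf P[\mathcal S>2j^2t_0]\le4^{-j}+3e^{-c\lambda r(jt_0)}\le Ce^{-cj^{1/3}}+3e^{-c\lambda n}.\tag{4.1}$$
Moreover, $\mathcal S$ is at most the cover time of the planted walk. That cover time has mean at most $n^3$ from every starting point, so it exceeds $2kn^3$ with probability at most $2^{-k}$. Use (4.1) for values up to $n^4$ and this bound beyond. We obtain $\mathbf E\mathcal S^2\le Ct_*^2$.

A union bound gives
$$\mathbf P[\mathcal D>t]\le n(1-r(t)/n)^{\lambda n}\le ne^{-\lambda r(t)}.\tag{4.2}$$
The same summation then yields $\mathbf E\mathcal D^2\le Ct_*^2$.

For the lower bounds, assume $\lambda\ge n^{-1+\delta}$. Since $\mathcal S\ge1$, we may suppose that $t_*$ exceeds a large constant depending on $\delta$. By (3.3) and the minimality of $t_*$, there is an even $t\ge c_\delta t_*$ with $2\lambda r(t)\le\frac\delta2\log n$. For this $t$, the bound of Lemma 4.1 at density $2\lambda$ is $O(n^{-\delta/2}\log n)$.

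The Poisson trajectories at density $2\lambda$ can be coupled to contain those at density $\lambda$. With probability tending to one, they can also be coupled to contain the walks defining $\mathcal D$. Hence $\mathcal S>t$ and $\mathcal D>t$ with probability tending to one. Finally, $t_\lambda\asymp t_*$ follows from (2.2) and (3.3). ∎

*Proof of Theorem 1.3(b).* Apply Lemma 4.1 at time $(1-\epsilon)t_*$ and density $(1+c\epsilon/2)\lambda$, with $c$ as in (2.6). The resulting bound is $n^{-c\epsilon/2+o(1)}$. The couplings just described give the lower bounds for both $\mathcal S$ and $\mathcal D$. The upper bound for $\mathcal D$ follows from (4.2) and (2.6). The second moment bound upgrades convergence in probability to convergence in $L^1$. ∎

*Proof of Theorem 1.3(c).* Fix $\epsilon\in(0,1/4)$, and let $t$ be a multiple of four with $t\sim\epsilon t_*$. Consider
$$u(s)=(t_*+d)\,p_s/g_{t_*}.$$
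By the spectral theorem, $u$ is log-convex on the even integers. We have $u(t/2)\le C/\epsilon$ by (2.1), and $u(t_*)\to0$ by Assumption 1.2. Hence $u(t)\to0$. For this $t$, the parameters of Section 3 satisfy
$$\frac{\log n}{\lambda b}\le\frac C\epsilon\,u(t)\to0,\qquad\lambda\rho(t)\ge c\epsilon\log n.$$

Take $T=(1+2\epsilon)t_*$. By (2.6), we can fix $\eta$ so small that $(1-\eta)\lambda r(T-t)\ge(1+c'\epsilon)\log n$. By (2.3), the planted range $\mathcal C_0$ satisfies $\lambda|\mathcal C_0|\to\infty$ in probability. Proposition 3.5 now gives $\mathbf P[\mathcal S>T]\to0$. Together with (b) and the second moment bound in (a), this proves (c). ∎

**Remark 4.2.** Suppose that $G$ is the cycle and $\log n\ll\lambda n=n^{o(1)}$. By [4, Theorem 1], $\mathcal S=O(\lambda^{-2}\log^2(\lambda n))=o(t_*)$ with high probability. Our bound $\mathbf E\mathcal S^2\le Ct_*^2$ still applies, so $\mathbf E\mathcal S=o(t_*)$. The comparison in Theorem 1.3(a) therefore fails at these densities.
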